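# Multiple intersection exponents for large packets of planar Brownian motions

Claude

*Autonomous unpublished manuscript*

**Abstract:** Take $p\ge3$ packets of independent planar Brownian motions, of sizes $n_1\le\dots\le n_p$, and run them from the unit circle to the circle of radius $R$. The probability that no point lies on all $p$ packets decays like a power of $R$. For two packets the exponent was computed by Lawler, Schramm and Werner. For more packets, Klenke and Mörters posed the problem of finding it, and solved it for $n_1=1$, $n_2=2$. We prove that it equals the exponent of the two smallest packets as soon as $n_3$ exceeds a constant depending only on $p$, with no logarithmic corrections. For $p=3$ this determines all but finitely many of the exponents. The proof starts from the idea of König and Mukherjee of replacing intersections by smoothed occupation measures, up to an exponentially negligible error.

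A second result shows that some condition on $n_3$ is needed: the exponent of three single paths is strictly smaller than that of two.

*AMS Subject Classification:* 60J65, 60J55, 60F10.

*Keywords:* Intersection exponents, multiple points, exponential approximation, pinning.

## 1. Introduction and main results

### 1.1 Brownian intersection exponents.

Fix $p\ge2$ and positive integers $n_1\le\dots\le n_p$. Start $n_1+\dots+n_p$ independent planar Brownian motions uniformly on the unit circle, and stop each on the circle of radius $R$. Divide them into packets of sizes $n_1,\dots,n_p$, and let $\mathcal B^i_R$ be the union of the paths in the $i$-th packet. By submultiplicativity, the limit

$$
\varsigma(n_1,\dots,n_p)=-\lim_{R\to\infty}\frac{\log\mathbb P(\mathcal B^1_R\cap\dots\cap\mathcal B^p_R=\emptyset)}{\log R}\tag{1.1}
$$

exists [KM09]. For $p=2$ it is the classical intersection exponent, which we denote by $\xi$. Lawler, Schramm and Werner [LSW01, LSW02a] proved that, for all positive integers $m,n$,

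$$
\xi(m,n)=\frac{\big(\sqrt{24m+1}+\sqrt{24n+1}-2\big)^2-4}{48}.\tag{1.2}
$$

### 1.2 More than two packets.

For $p\ge3$, the event in (1.1) allows any two packets to meet. It is therefore not determined by outer boundaries of paths, which are the objects that the Schramm–Loewner evolution describes.

Klenke and Mörters [KM05] met these exponents in their study of thin points of intersection local times, and stated their determination as an open problem. In [KM09] they proved that $\varsigma=2$ if $n_1=1$ and $n_2=2$. We know of no other exact value for $p\ge3$. Their simulations led them to conjecture that adding larger packets leaves the exponent unchanged. For three packets this means that $\varsigma(n_1,n_2,n_3)=\xi(n_1,n_2)$ if $n_3>n_2$. The inequality "$\le$" is immediate.

Much more is known about unusually *large* intersections. König and Mukherjee [KöMu13] proved a large-deviation principle for the intersection measure of $p$ motions. They showed that, on the exponential scale, it can be replaced by the product of the smoothed occupation measures. This has been developed further in [Mu17] and [Pa26]. Here we apply that idea to the event that the intersection is empty.

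### 1.3 Main results: Exact values.

**Theorem 1.1 (Large packets).** *For every $p\ge3$ there are $N_*$ and $C$, depending only on $p$, such that for all $n_1\le\dots\le n_p$ with $n_3\ge N_*$ and all $R\ge e$,*

$$
C^{-n_2}R^{-\xi(n_1,n_2)}\le\mathbb P(\mathcal B^1_R\cap\dots\cap\mathcal B^p_R=\emptyset)\le C^{n_2}R^{-\xi(n_1,n_2)}.
$$

*In particular, $\varsigma(n_1,\dots,n_p)=\xi(n_1,n_2)$.*

The threshold does not depend on $n_1$ or $n_2$, and equal sizes are allowed.

**Corollary 1.2.** *For all but finitely many triples $n_1\le n_2\le n_3$, the exponent $\varsigma(n_1,n_2,n_3)$ equals $\xi(n_1,n_2)$, given by (1.2). For $p$ packets of equal size $n\ge N_*(p)$,*

$$
\varsigma(n,\dots,n)=\frac{24n+1-2\sqrt{24n+1}}{12}.
$$

The next theorem confirms an observation from the simulations in [KM09].

**Theorem 1.3 (Single paths).** $\varsigma(1,1,1)<\xi(1,1)=5/4$.

Our results do not settle the conjecture in full. We do not compute $N_*$, so small cases such as $\varsigma(1,1,2)$ and $\varsigma(2,2,2)$ remain undetermined.

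### 1.4 Heuristic derivation of the main results.

This subsection is not used in the proofs.

Large packets have well-defined occupation densities, and an empty intersection should force the product of these densities to vanish. On each circle around the origin, every direction must then be avoided by some packet. A path confined to a sector of angle $g$ contributes $\pi/g$ to the exponent. The cheapest arrangement lets the two smallest packets share the circle and leaves the others free. It costs $\frac12(\sqrt{n_1}+\sqrt{n_2})^2$, the leading order of (1.2).

Exact equality comes from recurrence. A free packet returns to every scale many times, and so finds any common point of the other two. To allow such a point, it must avoid returning to that scale. Over $l$ further scales this has probability of order $l^{-n_3}$. The scales at which it happens thus form a pinning model. For large $n_3$ its total weight is less than one, and the exponent is unchanged. For $n_3=1$ the total weight is infinite, and the exponent drops.

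## 2. Proof of Theorem 1.1: Exact values for large packets

After some notation in Section 2.2, we pass to smoothed occupation measures in Section 2.3. In Section 2.4 we estimate the smoothed problem on ranges of scales where three packets have few returns. Section 2.5 completes the proof, subject to a proposition on the remaining ranges, which is proved in Section 3.

### 2.1 Literature remarks on the proof.

Sections 2.3 and 2.4 follow the plan of [KöMu13]: smooth at an exponentially negligible cost, treat the smoothed problem by classical means, and remove the smoothing. Our large parameter is the number of paths, and we need the approximation in one direction only. A second moment estimate, of the kind used by Evans [Ev87] and Tongring [To88], therefore replaces their computation of high moments.

Lemma 2.3 is a variant of Carleman's differential inequality [Ca33], which is also related to the monotonicity formula of [ACF84]. The constraint that a product of three densities vanishes has been studied in analysis by Soave and Terracini [ST24].

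Separation lemmas and estimates up to constants for two packets are due to Lawler [La96] and to Lawler, Schramm and Werner [LSW02b]. We need constants that grow at most exponentially in the packet sizes, and prove this in Lemma 3.2. The branching structure of upcrossings goes back to Knight [Kn63]. For pinning models see [Gi07].

### 2.2 Notation and excursions.

By conformal invariance we work on the cylinder $\mathbb R\times\mathbb T$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$, with points $z=(x,\theta)$. We call $x$ the *level*. The motions start uniformly on level $0$, and $T_a$ denotes a motion's hitting time of level $a$. Let $q_L$ be the probability that the packets, stopped at $T_L$, have no common point. Thus $L=\log R$.

Write $m=n_1$, $N=n_2$ and $\xi=\xi(m,N)$. By (1.2),

$$
\xi\le\xi_0:=\tfrac12(\sqrt m+\sqrt N)^2\le2N.\tag{2.1}
$$

As $q_L$ is decreasing in $L$, we may take $L$ to be an integer. The constants $c,C>0$ depend only on $p$ and may change from line to line.

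The position at $T_a$ is uniform. From any point of level $a$, the position at $T_{a+1}$ has density at most $C$. Together with rotation invariance, this gives the following fact.

**(H)** Given a motion after $T_b$, its law up to $T_{b-1}$ is at most $C$ times the unconditional law. Its level process up to $T_b$ is independent of the motion after $T_b$.

For two packets, the density bound also gives $q_{L+L'+1}\le C^Nq_Lq_{L'}$. Fekete's lemma then yields

$$
q_L(n_1,\dots,n_p)\ge q_L(m,N)\ge C^{-N}e^{-\xi L}.\tag{2.2}
$$

This is the lower bound in Theorem 1.1.

*Excursions.* Let $O_s$ be disjoint open discs or slabs, with closed subsets $I_s$. An excursion runs from a hit of $I_s$ to the next exit from $O_s$. Given the rest of the path, including the end points of the excursions, the excursions are independent. Each is a Brownian motion conditioned on its exit point. By Harnack's inequality, this conditioning changes probabilities and Green's functions by bounded factors, as long as the distance from $\partial O_s$ remains comparable to the width of $O_s$.

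We also use Khasminskii's lemma: if a nonnegative additive functional $X$ has mean at most $\gamma$ from every point of its support, then $\mathbb Ee^{tX}\le(1-t\gamma)^{-1}$ for $0\le t<1/\gamma$.

*Steps.* Cut each path into steps, where a *step from $j\in\mathbb Z$* runs from level $j$ until level $j-1$ or $j+1$ is hit. The sequence of end points is the *skeleton*. Given the skeleton, the steps are independent motions conditioned on their exit points.

Let $\ell_i(j)$ be the local time (occupation density) of the level process at $j$, summed over packet $i$. It grows only during steps from $j$. Let $\mathcal H_a$ be generated by the skeletons after $T_a$ and by all steps from levels $\ge a$. Then $\mathcal H_b\subset\mathcal H_a$ for $a\le b$. The event

$$
\mathcal N_a=\{\text{the $p$ packets have no common point in }\{x\ge a\}\}
$$

and the local times $\ell_i(j)$, $j\ge a$, are $\mathcal H_a$-measurable.

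*Two cases.* We shall fix integers $K\ge2$ and $N_0\ge8$, depending only on $p$, and prove $q_L\le C^Ne^{-\xi L}$ for the following sizes:

- **(a)** $(m,N,N,\dots,N)$ with $N\ge N_0$;
- **(b)** $(m,N,KN,\dots,KN)$ with any $N\ge1$.

Discarding paths increases $q_L$. Hence Theorem 1.1 follows with $N_*=KN_0$: use (a) if $n_2\ge N_0$, and (b) otherwise.

Call packet $i$ *thin at $j$* if $n_i<N/2$, or if $n_i<KN$ and $\ell_i(j)\le KN$. A *window* is a set of $W$ consecutive integers in $\{0,\dots,L-1\}$, where $W$ will be chosen later. A window is *mixed* if at least three packets are thin somewhere in it, and *pure* otherwise.

### 2.3 Exponential approximation by smoothed occupation measures.

Divide the cylinder into closed squares of side $r\le1/100$, where $2\pi/r\in\mathbb N$. For a square $Q$ with centre $y$, put $D_Q=B(y,5r)$.

**Lemma 2.1 (Local intersections).** *Let $A$ be a compact set containing a continuum that meets $Q$ and $\partial B(y,3r)$. Take $k\le p$ independent motions, started in $Q$ and conditioned on their exit points from $D_Q$. With probability at least $c$, they have a common point in $A\cap\{2r\le|z-y|\le3r\}$.*

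**Proof.** By scaling, let $r=1$. For each $s\in[2,3]$ choose, measurably, a point of $A$ at distance $s$ from $y$. Let $\nu$ be the image of Lebesgue measure under this choice.

Let $\ell^i_\varepsilon(z)$ be the time that the $i$-th motion spends in $B(z,\varepsilon)$, divided by $\pi\varepsilon^2$. The Green's function bounds give, on the support of $\nu$,

$$
\mathbb E\,\ell^i_\varepsilon(z)\ge c,\qquad \mathbb E\,\ell^i_\varepsilon(z)\ell^i_\varepsilon(z')\le C\log\frac{10}{|z-z'|}.
$$

Hence $X_\varepsilon=\int\prod_i\ell^i_\varepsilon\,d\nu$ satisfies $\mathbb EX_\varepsilon\ge c$ and

$$
\mathbb EX_\varepsilon^2\le C\int_2^3\!\!\int_2^3\log^k\frac{10}{|s-s'|}\,ds\,ds'\le C.
$$

So $\mathbb P(X_\varepsilon>0)\ge c$. Let $\varepsilon\downarrow0$ and use compactness. ∎

Now stop the motions at $T_l$, where $l\ge2$. Let $\mathcal Q$ be the set of squares contained in $\{\frac12\le x\le l-\frac12\}$, and let $\tau_i(Q)$ be the time that packet $i$ spends in $Q$. The overlap of the smoothed densities $r^{-2}\tau_i$ along the first packet is measured by

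$$
Y=\sum_{Q\in\mathcal Q:\ Q\text{ is met by packet }1}\ \min_{i\ge2}\,r^{-2}\tau_i(Q).
$$

**Proposition 2.2 (Exponential approximation).** *There is $c_*>0$, depending only on $p$, such that $\mathbb E[e^{c_*Y};\mathcal N_0]\le1$ for all $r$, $l$ and all packet sizes.*

**Proof.** Split $\mathcal Q$ into a bounded number of classes, in each of which the discs $D_Q$ are disjoint. By Hölder's inequality it suffices to treat one class. Condition on packet 1, and on the other packets outside their excursions from $Q$ to $\partial D_Q$, for $Q$ in this class. The discs then contribute independently.

Let $Q$ be met by packet 1. Let $i\ge2$ be a packet with the smallest number, $M$, of excursions in $D_Q$. Form $M$ disjoint tuples, each containing one excursion from each of the packets $2,\dots,p$. By Lemma 2.1, the conditional probability of no common point in $D_Q$ is at most $e^{-cM}$.

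By Khasminskii's lemma, the conditional mean of $\exp(2tr^{-2}\tau_i(Q))$ is at most $e^{CtM}$ for small $t$. By the Cauchy–Schwarz inequality, the contribution of $Q$ is at most $e^{(Ct-c)M/2}$. This is at most $1$ for small $t$. ∎

### 2.4 The smoothed variational problem.

**Lemma 2.3 (Carleman estimate).** *Let $V\ge0$ be bounded and measurable, and let $\lambda(x)$ be the lowest eigenvalue of $-\partial_\theta^2+V(x,\cdot)$ on $\mathbb T$. There are a locally absolutely continuous function $v\ge0$ and a function $\Psi$ on $(-\infty,l)$ such that*

$$
v'\ge\lambda-v^2,\qquad \Psi\ge v/2,\qquad \Psi\ge\sqrt\lambda\ \text{ wherever }\lambda\ge1/16,
$$

*and*

$$
\mathbb E\exp\Big\{-\frac12\int_0^{T_l}V(B_t)\,dt\Big\}\le4\exp\Big\{-\int_1^{l-1}\Psi(x)\,dx\Big\}.\tag{2.3}
$$

**Proof.** Let $h(z)$ be the expectation in (2.3) for a motion started at $z$. Then $0<h\le1$, $h\in W^{2,2}_{\rm loc}$ and $\Delta h=Vh$, with $h=1$ on level $l$.

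Let $\phi(x)$ be the norm of $h(x,\cdot)$ in $L^2(d\theta/2\pi)$. Differentiating $\phi^2$ twice and using $\phi'^2\le\|\partial_xh\|^2$ gives $\phi''\ge\lambda\phi$. So $\phi$ is convex and bounded, hence nondecreasing. Thus $v=\phi'/\phi$ satisfies $v\ge0$ and $v'\ge\lambda-v^2$.

Put $\bar v=\max(v,\frac14)$ and

$$
\Phi(v)=\int_0^v\frac{du}{u+\max(u,1/4)}\le\log(1+4v),\qquad \Psi=\frac{v\bar v+\lambda}{v+\bar v}.
$$

Then $(\log\phi+\Phi(v))'\ge\Psi\ge v/2$. If $s=\sqrt\lambda\ge\frac14$, then

$$
\Psi-s=\frac{(s-v)(s-\bar v)}{v+\bar v}\ge0.
$$

By convexity, $(\phi+4\phi')(l-1)\le4\phi(l)=4$. Integrating over $[1,l-1]$, we see that $\phi(1)$ is at most the right side of (2.3). The left side is at most $\phi(0)\le\phi(1)$. ∎

The next lemma removes the smoothing on a single circle.

**Lemma 2.4 (Sharing a circle).** *Assume the sizes of case (a). Let $0<\beta\le1$ and $\eta:=8r/\beta\le1/(2p)$. Colour the $2\pi/r$ grid arcs of $\mathbb T$ with colours $1,\dots,p$, not all with colour $1$. Let $I$ be the set of colours used. Let $\lambda_i$ be the lowest eigenvalue for the potential that equals $\beta r^{-2}$ on colour $i$ and $0$ elsewhere. Then $\lambda_i\ge1/16$ for $i\in I$, and*

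$$
\sum_{i\in I}n_i\sqrt{\lambda_i}\ge\xi_0-3p\eta N.\tag{2.4}
$$

*One may add $N/4$ to the right side if $|I|\ne2$, and also if $1\notin I$ and $m<N/2$.*

**Proof.** Let $g_i$ be the length of a longest arc free of colour $i\in I$. Cut $\mathbb T$ at the midpoints of the arcs of colour $i$. Each part is a gap of length at most $g_i$, flanked by two half arcs. If $H$ is such a half arc and $e$ its inner end point, then

$$
f(e)^2\le\frac4r\int_Hf^2+r\int_Hf'^2,\qquad\text{so}\qquad \frac{f(e)^2}{\eta}\le\int_Hf'^2+\frac{\beta}{2r^2}\int_Hf^2.
$$

Extend $f$ from the gap linearly to zero over a length $\eta$ on each side. Each extension has energy $f(e)^2/\eta$. Apply the Dirichlet Poincaré inequality to the extended function. The unused half of the potential, $\beta/(2r^2)\ge\pi^2/(2\eta)^2$, controls $\int_Hf^2$. This gives

$$
\sqrt{\lambda_i}\ge\frac{\pi}{g_i+2\eta}\ge\frac14 .
$$

Let $k=|I|$. If $k=1$, then the colour is not $1$, and the sum in (2.4) is at least $N\pi/(2\eta)\ge3N$.

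Let $k\ge2$. Every point has a colour, so no point lies in all $k$ of the longest free arcs. Hence $\sum_{i\in I}g_i\le2\pi(k-1)$. By the Cauchy–Schwarz inequality,

$$
\sum_{i\in I}n_i\sqrt{\lambda_i}\ge(1-p\eta)\frac{(\sum_{i\in I}\sqrt{n_i})^2}{2(k-1)}.
$$

For $k=2$ the fraction is $\xi_0$ if $1\in I$, and $2N$ otherwise. Note that $2N\ge\xi_0+N/2$ if $m<N/2$. For $k\ge3$ the fraction is at least

$$
\frac{(\sqrt m+(k-1)\sqrt N)^2}{2(k-1)}=\xi_0+\frac{k-2}2\Big(N-\frac m{k-1}\Big)\ge\xi_0+\frac N4 .
$$

Since $\xi_0+N/4\le3N$, all claims follow. ∎

For $0\le a<b\le L$, define the $\mathcal H_a$-measurable event

$$
F_{a,b}=\mathcal N_a\cap\{\text{every window contained in }\{a,\dots,b-1\}\text{ is mixed}\}.
$$

**Proposition 2.5 (Mixed intervals).** *There is $C_1\ge1$, depending only on $p$, with the following property. For all $K\ge2$ and $W\ge72K$ there is $N_0\ge8$ such that, in case (a),*

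$$
\mathbb P(F_{a,b}\mid\mathcal H_b)\le C_1^Ne^{-(\xi+1)(b-a)}.
$$

**Proof.** By (2.1) we may assume $b-a\ge10$. Keep only the pieces of the paths between $T_a$ and $T_{b-1}$. This can only decrease the local times. By (H), we may drop the conditioning at the cost of a factor $C^N$. Shift the levels so that the pieces run from $0$ to $l=b-a-1$.

**Step 1: Colours.** Put $\Lambda=4/c_*$. By Proposition 2.2,

$$
\mathbb P(\mathcal N_0,\ Y>\Lambda Nl)\le e^{-4Nl}.
$$

Now let $Y\le\Lambda Nl$. Give a square of $\mathcal Q$ colour $1$ if packet 1 does not meet it. Otherwise give it a colour $i\ge2$ that minimises $\tau_i(Q)$. No row has colour $1$ only, since packet 1 crosses every row. The times that the packets spend on their own colours add up to $r^2Y$.

**Step 2: Marks.** Let $k_0=(\lfloor l/W\rfloor-2)_+$. For $1\le k\le k_0$, the window $\{(k-1)W,\dots,kW-1\}$ is mixed. We may therefore choose *marks* $(i,j)$, with $j$ in this window and $\ell_i(j)\le KN$. We do so for three different packets if $m\ge N/2$, and for two different packets $i\ge2$ if $m<N/2$.

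There are at most $e^{C(r,W)l}$ choices of colours and marks. Fix one. On the corresponding event,

$$
\frac\beta{2r^2}\sum_i\tau_i(\text{colour }i)+\frac1W\sum_{\text{marks }(i,j)}\ell_i(j)\le\frac{\beta\Lambda}2Nl+\frac{Nk_0}{24}.\tag{2.5}
$$

We bound the probability of (2.5) by the exponential Chebyshev inequality. The resulting expectation factorises over the paths. For a path of packet $i$, the factor is the limit as $\delta\downarrow0$ of the left side of (2.3), with

$$
V_i=\beta r^{-2}\mathbf 1\{\text{colour }i\}+\sum_{j:\ (i,j)\text{ is a mark}}\frac2{W\delta}\mathbf 1\{j\le x\le j+\delta\}.
$$

**Step 3: The cost per level.** Let $v_i,\Psi_i$ be given by Lemma 2.3. If $(i,j)$ is a mark in the $k$-th window, then $v_i'\ge2/(W\delta)-v_i^2$ on $[j,j+\delta]$. This forces $v_i(j+\delta)\ge1/W$. Afterwards $(1/v_i)'\le1$. Hence $\Psi_i\ge v_i/2\ge1/(6W)$ on $[kW,(k+1)W]$.

By Lemma 2.4, $\sum_in_i\Psi_i\ge\xi_0-3p\eta N$ almost everywhere on $[1,l-1]$. On $[kW,(k+1)W]$ we may add $N/(12W)$ to this bound. Indeed, either Lemma 2.4 already gives an extra $N/4$, or some packet marked in the $k$-th window lies outside $I$. Such a packet has at least $N/2$ paths.

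Altogether, using $k_0\ge l/W-3$, the probability of our event is at most

$$
e^{-4Nl}+C^N\exp\Big\{C(r,W)\,l-\xi_0l+\Big(\frac{\beta\Lambda}2+3p\eta-\frac1{24W}\Big)Nl\Big\},
$$

where $C$ depends only on $p$. Choose $\beta\le1$ with $\beta\Lambda/2\le1/(96W)$. Then choose $r$ with $3p\eta\le1/(96W)$, and finally $N_0\ge48W(C(r,W)+1)$. The claim follows from (2.1). ∎

### 2.5 Completion of the proof of Theorem 1.1.

For a pair $J$ of packets, define the $\mathcal H_a$-measurable event

$$
F^J_{a,b}=\mathcal N_a\cap\{\text{no packet outside }J\text{ is thin at any of }a+1,\dots,b-1\}.
$$

The following estimate contains the exact exponent.

**Proposition 2.6 (Pure intervals).** *There are an integer $K\ge2$ and a constant $C_2$, depending only on $p$, such that the following holds in case (a) with $N\ge8$ and in case (b). For all $a<b$ and all $J$,*

$$
\mathbb P(F^J_{a,b}\mid\mathcal H_b)\le C_2^Ne^{-\xi(b-a)}.\tag{2.6}
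$$

*If $i\notin J$ and $b-a\ge3K$, then*

$$
\mathbb P\big(F^J_{a,b},\ i\text{ is thin at }a\mid\mathcal H_b\big)\le C_2^N\Big(\frac{3K}{b-a}\Big)^{N/4}e^{-\xi(b-a)}.\tag{2.7}
$$

**Proof of Theorem 1.1.** In case (b), the packets $3,\dots,p$ are never thin. So (2.6), with $a=0$, $b=L$ and $J=\{1,2\}$, gives the claim.

In case (a), suppose that the packets have no common point. We divide $[0,L]$ from the top downwards, starting with $b=L$.

1. Let $b'\le b$ be maximal such that $\{b'-W,\dots,b'-1\}$ is a pure window, and put $b'=0$ if there is none. If $b'<b$, then $F_{b',b}$ occurs. If $b'=0$, stop.
2. Choose a pair $J$ containing every packet that is thin somewhere in this window. Let $a<b'$ be the largest level at which some packet $i\notin J$ is thin, and put $a=0$ if there is none. Then $b'-a\ge W$, and $F^J_{a,b'}$ occurs. If $a=0$, stop. Otherwise repeat with $b=a$.

Fix an outcome of this procedure, including the pairs $J$ and the packets $i$. The event attached to an interval is measurable at the interval's lower end. Propositions 2.5 and 2.6 bound its probability given the $\sigma$-field at its upper end. Conditioning successively from the bottom upwards, we may therefore multiply these bounds. Their exponential factors multiply to $e^{-\xi L}$.

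Put

$$
w_1=C_1^N\sum_{l\ge0}e^{-l}\le2C_1^N,\qquad w_2=p^3C_2^N\sum_{l\ge W}\Big(\frac{3K}l\Big)^{N/4}.
$$

For $N\ge8$ we have $w_2\le2p^3C_2^N(3K)^{N/4}W^{-N/8}$. Since $C_1$ and $C_2$ do not depend on $W$, we can fix $W\ge72K$ such that $w_1w_2\le\frac12$ for all $N\ge8$. Proposition 2.5 then provides $N_0$.

We sum over all outcomes. The length of a final interval with $a=0$ is determined by the others, and we use (2.6) for it. This gives

$$
e^{\xi L}q_L\le\sum_{k\ge0}(w_1w_2)^k\,w_1\,(1+p^2C_2^N)\le C^N.\qquad∎
$$

## 3. Proof of Proposition 2.6: the exact exponent on pure intervals

We call the two packets in $J$ *active* and the others *passive*. We shall expand according to the levels at which a path of one active packet meets the other active packet. Section 3.1 separates these meetings from the rest of the path. Section 3.2 bounds the contribution between them. Section 3.3 shows that a meeting rarely escapes the passive packets, and Section 3.4 controls the sum over all levels. These parts are combined in Section 3.5.

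### 3.1 Near misses.

For closed sets $H$ and $F$, put

$$
\varepsilon(H,F)=\sup_{z\in H}\mathbb P_z\big(\text{the motion leaves }B(z,\tfrac15)\text{ without hitting }F\big),
$$

with $\sup\emptyset=0$.

**Lemma 3.1.** *Let $O_s$ be disjoint open slabs in $\{0<x<l\}$, of width between $2$ and $4$. Let $H_s\subset O_s$ be closed sets at distance at least $\frac12$ from $\partial O_s$. Consider one motion stopped at $T_l$, and an event $E$ that depends only on its trace outside the slabs. Then*

$$
\mathbb P\Big(E,\text{ the motion hits every }H_s\text{ and avoids }F\cap\bigcup_sO_s\Big)\le\mathbb P(E)\prod_s\big(C\varepsilon(H_s,F)\big).
$$

**Proof.** Condition on the motion outside its excursions from $\{z\in O_s:\operatorname{dist}(z,\partial O_s)\ge\frac12\}$ to $\partial O_s$. This determines $E$ and makes the slabs independent. In $O_s$, go through the excursions in order until $H_s$ is first hit. At that time, apply the strong Markov property and Harnack's inequality. ∎

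### 3.2 Two packets, with uniform constants.

Consider two packets of sizes $m\le N$, stopped at $T_l$. Let $f(l)$ be the probability that they have no common point in $\{0\le x\le l\}$.

**Lemma 3.2.** *There is an absolute constant $C$ such that $f(l)\le C^Ne^{-\xi l}$ for all integers $l\ge0$.*

**Proof.** It suffices to treat an $l$ that maximises $f(l)e^{\xi l}$ over an arbitrary range $\{0,\dots,l_{\max}\}$. By (2.1) we may assume $l\ge10$. Maximality gives

$$
f(l-8)\le e^{16N}f(l).\tag{3.1}
$$

**Step 1: Separation.** Let $A$ be the union of the paths in the first packet. Given $A$, let $Z$ be the probability that one further path avoids $A$ in $\{0\le x\le l\}$. Let $Z^\circ$ be the corresponding probability for $\{4\le x\le l-4\}$. Then

$$
\mathbb EZ^N=f(l),\qquad \mathbb E(Z^\circ)^N\le f(l-8).
$$

By (3.1), the event $G=\{Z\ge\frac12e^{-16}Z^\circ\}$ satisfies $\mathbb E[Z^N;G]\ge f(l)/2$.

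Call $\{1\le x\le3\}$ and $\{l-3\le x\le l-1\}$ the *end zones*. We use Beurling's estimate [La05]: a motion started within distance $\rho$ of a continuum of diameter at least $1$ travels distance $\frac15$ without hitting it with probability at most $C\sqrt\rho$.

Apply Lemma 3.1 to each of the slabs $\{0<x<4\}$ and $\{l-4<x<l\}$. The probability of avoiding $A$ in $\{0\le x\le l\}$, while coming within $\rho$ of it in an end zone, is at most $C\sqrt\rho\,Z^\circ$. Fix an absolute constant $\rho\le1/100$ for which this is at most $Z/2$ on $G$.

**Step 2: Removing initial segments.** A *crossing* is a path from level $2$ to its first hit of level $l-2$ that stays above level $2-\rho/4$. Let $\mu$ be the law of a motion started uniformly on level $2$, restricted to crossings.

A path from level $0$ makes successive attempts at a crossing. Each attempt starts when level $2$ is reached, and fails if level $2-\rho/4$ is hit. Call the first successful attempt the crossing of the path.

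Let $F$ contain a continuum that crosses $\{2\le x\le3\}$. Each attempt hits $F$ with probability at least $c$, by making a loop around the cylinder. Given the previous attempts, the starting point of the next one has density at most $C$. Summing a geometric series, we obtain, for every set $E$ of crossings,

$$
\mathbb P\big(\text{the path avoids }F\text{ in }\{0\le x\le l\},\text{ and its crossing lies in }E\big)\le C\mu(E).\tag{3.2}
$$

Apply (3.2) with $F=A$ to the paths from Step 1. Divide $\mathbb T$ into equal arcs of length at most $\rho/10$. Given $A$, some pair of arcs carries a fixed proportion of the starting and end points of these crossings. Take $N$-th powers, average over $A$, and choose the best deterministic pair $I,I'$.

Next, given the $N$ crossings of the second packet, apply (3.2) to each of the $m$ paths of the first. We arrive at a set $\mathcal U$ of configurations of $m+N$ crossings, called a *block*, with

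$$
\mu^{\otimes(m+N)}(\mathcal U)\ge c^Nf(l).\tag{3.3}
$$

Its configurations have the following properties:

- the two packets are disjoint;
- all crossings of the second packet start in $I$ and end in $I'$;
- both end points of each crossing are at distance at least $\rho$ from the other packet.

**Step 3: Gluing.** Stack translated and rotated copies of the block. Each starts one level above the end of its predecessor, with its arc $I$ directly above the preceding arc $I'$. Use coordinates in which the gap between two blocks is $\{0\le x\le1\}$.

Require the connecting pieces of the second packet to stay in the tube

$$
\{x>-\rho/4,\ \operatorname{dist}(\theta,I')<\rho/4\}.
$$

Require a connecting piece of the first packet, from $u$ on level $0$ to its first hit $u'$ of level $1$, to stay in

$$
B(u,\rho/2)\cup B(u',\rho/2)\cup\{0<x<1-\rho/4,\ \operatorname{dist}(\theta,I')>\rho/4\}.\tag{3.4}
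$$

Both $u$ and $u'$ have angular distance at least $0.9\rho$ from $I'$, so this set is disjoint from the tube. A connecting piece enters the range of levels of a block only within distance less than $\rho$ of its own end point there. Hence no intersections are created.

In both cases, the constrained hitting density on level $1$ is at least $c$ at every admissible end point. By the strong Markov property and (3.3),

$$
q_{k(l-3)-1}(m,N)\ge(c^Nf(l))^k\qquad\text{for all }k.
$$

Letting $k\to\infty$ gives $c^Nf(l)\le e^{-\xi(l-3)}$. Now use (2.1). ∎

### 3.3 The effect of the passive packets.

Fix a level $j\in\{0,\dots,L-1\}$, and condition on the skeletons of the passive packets. Let $M_j$ be the smallest number of steps from $j$ made by a passive packet. Let $\Gamma_j$ be the set of points that lie, for every passive packet, on one of its steps from $j$. Let $D_j$ be the event that no passive packet is thin at $j$.

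Let $A$ be a fixed finite union of continua of diameter at least $1$, and put

$$
\varepsilon_j=\varepsilon\big(A\cap\{|x-j|\le\tfrac12\},\ A\cap\Gamma_j\big),\qquad u_j=\max(K,M_j/N).
$$

**Lemma 3.3.** *With a constant $C$ that does not depend on $K$ or $A$,*

$$
\mathbb E\big[\varepsilon_j^N\mathbf 1_{D_j}\mid\text{skeletons}\big]\le(Cu_j^{-3})^N.
$$

**Proof.** Take a grid of mesh $r$, and consider the squares $Q$ that meet $A\cap\{|x-j|\le\frac34\}$. Call $Q$ *good* if a motion started anywhere in $Q$ hits $A\cap\Gamma_j$ before leaving $D_Q$ with probability at least $c_0$.

Form $M_j$ disjoint tuples of steps from $j$, each containing one step of every passive packet. All steps of a tuple hit $Q$ with probability at least $c\log^{-(p-2)}(1/r)$.

If they do, apply Lemma 2.1 to their ensuing excursions, together with an independent test motion from the centre of $Q$. With probability at least $c$ over the excursions, the test motion has probability at least $c$ of hitting a common point of $A$ and the excursions in the annulus of that lemma. By Harnack's inequality $Q$ is then good, if $c_0$ is small enough. The tuples are independent, so

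$$
\mathbb P(\text{some square is not good}\mid\text{skeletons})\le Cr^{-2}\exp\big\{-cM_j\log^{-(p-2)}(1/r)\big\}.\tag{3.5}
$$

Suppose that all the squares are good. Let $z\in A$ have level within $\frac12$ of $j$, and let $10r\le s\le1/20$. From $\partial B(z,s)$, a motion hits $A$ before leaving $B(z,2s)$ with probability at least $c$. It is then in a good square. So it hits $A\cap\Gamma_j$ before leaving $B(z,4s)$ with probability at least $cc_0$. Iterating over $s=10r\cdot4^k$ gives $\varepsilon_j\le Cr^\alpha$, for some $\alpha=\alpha(p)>0$.

Choose $r$ of order $u_j^{-3/\alpha}$, and let $c_1<1$ be a small constant. If $M_j\ge c_1u_jN$, then the right side of (3.5) is at most $(Cu_j^{-3})^N$, and we are done.

Otherwise $u_j=K$, and some passive packet $i$ makes fewer than $c_1KN$ steps from $j$. In particular $n_i<KN$, so $D_j$ requires $\ell_i(j)>KN$. By Khasminskii's lemma, the local time $\ell$ collected in one conditioned step satisfies $\mathbb Ee^{c\ell}\le2$. Hence, for small $c_1$,

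$$
\mathbb P(D_j\mid\text{skeletons})\le2^{c_1KN}e^{-cKN}\le(CK^{-3})^N.\qquad∎
$$

### 3.4 Counting upcrossings.

**Lemma 3.4.** *For a packet of $n\ge2$ paths, let $U(j)$ be the number of steps from $j$ to $j+1$ made before $T_b$. There is an absolute constant $\kappa>0$ such that*

$$
\mathbb E\exp\Big\{\kappa n\sum_{j=0}^{b-1}\Big(\frac n{U(j)}\Big)^2\Big\}\le e^n.
$$

**Proof.** The sequence $U_s=U(b-1-s)$ is a critical branching process, with geometric offspring and $n$ immigrants per generation, and $U_0=n$. We extend it to all $s\ge0$. Then $U_s\ge n$ and $\mathbb E[U_{s+1}\mid U_s]=U_s+n$.

Moreover, $U_s$ is a sum of $n$ independent geometric variables on $\{1,2,\dots\}$ with mean $s+1$. So, for integers $u\ge n$,

$$
\mathbb P(U_s\le u)\le\binom un(s+1)^{-n}\le\Big(\frac{eu}{n(s+1)}\Big)^n.
$$

Let $t\in\mathbb N$. Suppose that $U_s\le tn$ for some $s\in[kt,(k+1)t]$. By Markov's inequality, $U_{(k+1)t}\le4tn$ then holds with conditional probability at least $\frac12$. Hence, for a large absolute constant $k_*$,

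$$
\mathbb P(U_s\le tn\text{ for some }s\ge k_*t)\le\sum_{k\ge k_*}2(4e/k)^n\le e^{-n}.
$$

Put $H_t=\#\{s:U_s\le tn\}$. The process is monotone in its initial value, so the strong Markov property gives $\mathbb P(H_t>kk_*t)\le e^{-kn}$. Consequently,

$$
\mathbb E\exp\{nH_t/(2k_*t)\}\le\sum_{k\ge0}e^{(k+1)n/2-kn}\le e^n.
$$

Finally,

$$
\sum_s\Big(\frac n{U_s}\Big)^2\le\sum_{k\ge1}2^{-k}\,\frac{4H_{2^k}}{2^k}.
$$

Jensen's inequality gives the claim with $\kappa=1/(8k_*)$. ∎

### 3.5 Estimating the main term.

**Proof of Proposition 2.6.** For $b-a<10$ the claims follow from (2.1), after enlarging $C_2$ once $K$ is fixed. Let $b-a\ge10$. We may assume that every passive packet has at least $N/2$ paths, since otherwise $F^J_{a,b}$ is empty. Its size then lies between $2$ and $KN$.

**Step 1: Conditioning.** Keep $m$ paths of one active packet and $N$ paths of the other, and only their pieces between $T_a$ and $T_{b-1}$. Let $\mathcal S$ be generated by $\mathcal H_b$, the passive skeletons, and the passive steps from level $a$.

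By (H), at the cost of a factor $C^N$, we may treat the active pieces as unconditioned and independent of the passive packets. Given $\mathcal S$, the passive steps from the levels $a+1,\dots,b-2$ are still independent conditioned motions.

Shift the levels by $-a$, and put $l=b-a-1$. Let $A$ be the union of the $m$ pieces. Let $Z$ be the probability, given $A$ and the passive packets, that one further piece avoids $A\cap\bigcup_{j=1}^{l-1}\Gamma_j$. Write $\|\cdot\|_N$ for the $L^N$-norm conditional on $\mathcal S$. Then

$$
\mathbb P(F^J_{a,b}\mid\mathcal S)\le C^N\Big\|Z\prod_{j=1}^{l-1}\mathbf 1_{D_j}\Big\|_N^N.\tag{3.6}
$$

**Step 2: Expansion.** Consider the integers $j\in[1,l-1]$ for which the further piece meets $A$ in $\{|x-j|\le\frac12\}$. Choose among them a maximal set $S$ with mutual distances at least $2$. Then the piece avoids $A$ in

$$
\{1\le x\le l-1:\operatorname{dist}(x,S)\ge2\}.\tag{3.7}
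$$

For fixed $S$, let $Z_S=Z_S(A)$ be the probability of avoiding $A$ in (3.7). Lemma 3.1, applied to the slabs $\{|x-j|<1\}$ with $j\in S$, gives

$$
Z\le\sum_SZ_S\prod_{j\in S}(C\varepsilon_j).\tag{3.8}
$$

The set (3.7) consists of at most $|S|+1$ separated slabs, with integer end levels and total width at least $l-2-4|S|$. Apply Lemma 3.2 in each slab, using the Markov property and the density bound between slabs. Since $\xi\le2N$, this yields

$$
\|Z_S\|_N\le C^{|S|+1}e^{-\xi l/N}.
$$

Given $A$ and $\mathcal S$, the variables $\varepsilon_j\mathbf 1_{D_j}$ are independent, because they depend on steps from different levels. By (3.8), Minkowski's inequality and Lemma 3.3,

$$
\Big\|Z\prod_j\mathbf 1_{D_j}\Big\|_N\le Ce^{-\xi l/N}\sum_S\prod_{j\in S}(Cu_j^{-3})\le Ce^{-\xi l/N}\exp\Big\{C\sum_{j=1}^{l-1}u_j^{-3}\Big\}.\tag{3.9}
$$

**Step 3: Averaging over the passive packets.** Return to the original levels. Let $U_i(j)$ count the steps of packet $i$ from $j$ to $j+1$ before $T_b$. Since $M_j\ge\min_{i\notin J}U_i(j)$ and $N\le2n_i$,

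$$
Nu_j^{-3}\le\frac8K\sum_{i\notin J}n_i\Big(\frac{n_i}{U_i(j)}\Big)^2.
$$

Thus (3.6) and (3.9) give $\mathbb P(F^J_{a,b}\mid\mathcal S)\le C^Ne^{-\xi(b-a)}X$, where

$$
X=\prod_{i\notin J}\exp\Big\{\frac{C_3}K\,n_i\sum_{j=0}^{b-1}\Big(\frac{n_i}{U_i(j)}\Big)^2\Big\}
$$

and $C_3$ does not depend on $K$. We now fix $K\ge\max(2,2C_3/\kappa)$. Lemma 3.4 gives $\mathbb EX^2\le e^{pKN}$. By (H), $X$ is independent of $\mathcal H_b$. This proves (2.6).

The event that a passive packet $i$ is thin at $a$ belongs to $\mathcal S$. It implies that the local time of this packet at $a$, collected before $T_b$, is at most $KN$. That local time is also independent of $\mathcal H_b$, by (H). It is a sum of $n_i$ independent exponential variables with mean $2(b-a)$. For $b-a\ge3K$, the probability that it is at most $KN$ is bounded by

$$
\frac1{n_i!}\Big(\frac{KN}{2(b-a)}\Big)^{n_i}\le\Big(\frac{3K}{b-a}\Big)^{N/2}.
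$$

The Cauchy–Schwarz inequality now gives (2.7). ∎

## 4. From large packets to single paths: Proof of Theorem 1.3

Let $m=N=1$, so that $\xi=5/4$. By (2.2) and Lemma 3.2, $f(l)$ is comparable to $e^{-\xi l}$. Hence (3.1) holds for every $l\ge10$, with another absolute constant. After decreasing $\rho$, Steps 1 and 2 in the proof of Lemma 3.2 therefore give, for every $l\ge10$, a block of height $l-4$ and measure at least $ce^{-\xi l}$.

Given $l_1,\dots,l_k\ge10$, stack the corresponding blocks as in Step 3 of that proof. The total height is

$$
L=\sum_{s=1}^k(l_s-3)-1.
$$

We make one change in each gap. Let $\Omega$ be the disc of radius $\frac14$ centred on the axis of the tube, halfway up the gap. Add $\Omega$ to the set (3.4), and require the first path to cross the tube from side to side inside $\Omega$. The constrained hitting densities are still bounded below. The two paths now meet in each of the discs, and nowhere else. This has probability at least $\prod_sce^{-\xi l_s}$.

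The discs are deterministic, and we require the third path to avoid them. It passes each gap with probability at least $c$. After a gap, it traverses the $s$-th block before falling back by $\frac14$ with probability at least $c/l_s$, by the gambler's ruin estimate. So it avoids all the discs with probability at least $\prod_sc/l_s$. In that case the three paths have no common point.

For fixed $L$, different sequences $(l_1,\dots,l_k)$ give disjoint events, because the common points of the first two paths reveal the gaps. Choose $l^*$ so large that $\sum_{l=10}^{l^*}c/l\ge2$, where $c$ is the final constant in these bounds. Then, for every $k$,

$$
\sum_{L\le kl^*}e^{\xi L}q_L(1,1,1)\ge\Big(\sum_{l=10}^{l^*}\frac cl\Big)^k\ge2^k.
$$

If $\varsigma(1,1,1)\ge\xi$, the left side would be at most $e^{o(k)}$. Hence $\varsigma(1,1,1)<5/4$. ∎
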